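\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathsf{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\operatorname{F}}

\begin{document}

\title{Counting positive juggler's friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Docampo and Muller parametrized juggler's friezes by a slice of a positroid variety, and asked which juggling functions have only finitely many positive integral friezes. We refine their parametrization to integral and positive points. For \emph{totally positive} friezes this gives a full answer: the number is finite exactly in finite cluster type, and it is given by a product formula. For friezes with \emph{positive entries} that answer is false, and we exhibit a juggling function of cluster type $E_8$ with infinitely many. We then classify the finite cases among all juggling functions with at most three balls, where this example is essentially the only exception.
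\end{abstract}

\maketitle

Conway and Coxeter \cite{CC} showed that the $\mathrm{SL}(2)$-friezes of positive integers of a given height are counted by the triangulations of a polygon. More generally, a cluster algebra has finitely many positive integral points exactly when it has finite type \cite{GM}. These points have now been counted in every Dynkin type \cite{FP,BFGST,Zha}.

Docampo and Muller \cite{DM} attached a class of friezes to each juggling function $\pi$ and proved that, over a field, they are parametrized by a slice of a positroid variety. In \cite[\S4.4]{DM} they ask which $\pi$ have finitely many positive integral friezes, and how many. They define positivity by the signs of the entries, state without proof that it agrees with total positivity, and announce that distinct clusters give distinct positive integral friezes. This suggests that the answer should be finite cluster type. We show how far that is true.
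\begin{itemize}
\item The parametrization identifies totally positive integral friezes with the positive integral points of a cluster algebra. This counts them for every $\pi$ (Theorem \ref{thm:A}).
\item Finite cluster type does \emph{not} imply that there are finitely many positive integral friezes (Theorem \ref{thm:B}).
\item If $\pi$ or its dual has at most three balls, we determine exactly when there are finitely many (Theorem \ref{thm:C} and Proposition \ref{prop:dual}).
\end{itemize}

The two kinds of positivity were already known to differ for uniform $\pi$. With two balls, the positive integral friezes are among the sequences classified by Ovsienko \cite{Ovs} and counted in \cite{CO}. With three balls and period $8$, Peterson and Serhiyenko \cite{PS} find $26953$ positive integral friezes, one more than the number of totally positive ones. In these cases the excess is finite.

Section 1 fixes definitions, Section 2 states the results, and Section 3 proves them. Theorem \ref{thm:A} is deduced from known facts about positroid cluster structures, and most of the new work is in Theorems \ref{thm:B} and \ref{thm:C}. The entrywise problem remains open in finite type when $\pi$ and its dual both have at least four balls.

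\section{Juggler's friezes and positivity}

\subsection{A short review}

A \textbf{juggling function} of period $n$ is a bijection $\pi:\Z\to\Z$ with $a\le\pi(a)\le a+n$ and $\pi(a+n)=\pi(a)+n$. The average $h$ of $\pi(a)-a$ is its number of \textbf{balls}. The dual $\pi^\dagger(a)=\pi^{-1}(a)+n$ has $k=n-h$ balls. Put $S_\pi(b,a)=\{i\mid b<i,\ \pi(i)<a\}$.

For a lower unitriangular $\Z\times\Z$ matrix $\C$, the \textbf{signed entries} are
\[\widehat\C_{a,b}=(-1)^{|S_\pi(b,a)|}\,\C_{a,b}.\]
Call a position $(a,b)$ \textbf{free} if $\pi^{-1}(a)<b<a<\pi(b)$. The matrix is a \textbf{$\pi$-prefrieze} if $\widehat\C_{\pi(b),b}=1$ for all $b$, and all other non-free entries below the diagonal vanish. We use two results of Docampo and Muller, the first of which may be taken as a definition.
\begin{enumerate}
\item A $\pi$-prefrieze is a \textbf{$\pi$-frieze} iff every solution of $\C x=0$ satisfies $x_{a+n}=(-1)^{k-1}x_a$. A $\pi$-frieze is $n$-periodic \cite[\S5.2]{DM}.
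\item Let $(L_a)$ be the Grassmann necklace of $\pi^\dagger$, and let $\Delta_I$ denote maximal minors. A $k\times n$ matrix $\A$ is \textbf{$\pi^\dagger$-unimodular} if it lies in the positroid variety of $\pi^\dagger$ and every $\Delta_{L_a}(\A)=1$. There is a bijection $\Fr$ from $\mathrm{SL}(k)$-orbits of such matrices to $\pi$-friezes. It satisfies
\begin{equation}\label{eq:F}
\widehat{\Fr(\A)}_{a,b}=\Delta_{L_a\smallsetminus\{a\}\cup\{b\}}(\A)\qquad(b\le a<b+n,\ \pi^\dagger(a)\ne a),
\end{equation}
and the free entries in the remaining rows vanish. Restricted to one period, the solutions of $\Fr(\A)x=0$ form $\ker\A$ \cite[\S\S5.4--5.5]{DM}.
\end{enumerate}

\subsection{Friezes as sequences of vectors}\label{sec:vectors}

Let $I_a=\{i\mid i<a\le\pi(i)\}$ be the set of throwing times of the $h$ balls in the air. A solution of $\C x=0$ is determined by its values on $I_a$, which are arbitrary. Regard $w_a=(-1)^ax_a$ as a linear form on the space of solutions.

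If $\pi(a)=a$, then $w_a=0$. Otherwise, list the elements of $I_a$ that are at least $\pi^{-1}(a)$ as $i_0>\dots>i_j=\pi^{-1}(a)$, and call $j$ the \textbf{level} of $a$. Each integer between $i_r$ and $a$ lies in exactly one of $I_a$ and $S_\pi(i_r,a)$. Hence row $a$ of $\C$ reads
\begin{equation}\label{eq:rec}
w_a=\widehat\C_{a,i_0}w_{i_0}-\widehat\C_{a,i_1}w_{i_1}+\dots+(-1)^jw_{i_j}.
\end{equation}
The change of basis from $(w_i)_{i\in I_a}$ to $(w_i)_{i\in I_{a+1}}$ has determinant $1$, and we choose coordinates in which all these bases have determinant $1$. A periodic prefrieze is a frieze iff one period of \eqref{eq:rec} multiplies the basis by $(-1)^{h-1}$.

If $\C=\Fr(\A)$, then $\mathsf W=(w_1,\dots,w_n)$ is a positive complement of $\A$, that is, $\Delta_I(\mathsf W)=\Delta_{[n]\smallsetminus I}(\A)$. Together with \eqref{eq:F} and \eqref{eq:rec}, this shows that
\begin{equation}\label{eq:int}
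\C\text{ is integral}\iff\text{all maximal minors of $\A$ are integers.}
\end{equation}

\subsection{Two kinds of positivity}

\begin{defn}
A real $\pi$-frieze $\Fr(\A)$ is \textbf{positive} if each free signed entry is positive, apart from those that vanish on every $\pi$-frieze. It is \textbf{totally positive} if all maximal minors of $\A$, or equivalently of $\mathsf W$, are nonnegative.
\end{defn}

The first notion is that of \cite[\S4.4]{DM}. The indices of $S_\pi$ are printed there in the other order, and we use the order that matches \eqref{eq:F}. At a totally positive point, a minor is positive unless it vanishes on the whole positroid variety \cite{Pos,KLS}. Thus totally positive friezes are positive.

\section{Counting friezes}

\subsection{Totally positive friezes}

Let $Q_\pi$ be the quiver on the interior faces of a reduced plabic graph for $\pi^\dagger$. It is well defined up to mutation. A \textbf{frieze point} of a quiver is a homomorphism from its coefficient-free cluster algebra to $\Z$ that is positive on all cluster variables.

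\begin{thmA}\label{thm:A}
For every $\pi$, the map $\Fr$ induces a bijection from the frieze points of $Q_\pi$ to the totally positive integral $\pi$-friezes. Distinct clusters give distinct friezes, by setting their variables to $1$.

The number of these friezes is finite iff $Q_\pi$ has finite type. It is then the product of the following numbers over the components of the Dynkin diagram, where $d(j)$ counts the divisors of $j$.
\[
\begin{array}{c|c|c|c|c}
A_r&D_r&E_6&E_7&E_8\\\hline
\frac1{r+2}\binom{2r+2}{r+1}&\sum_{j=1}^r d(j)\binom{2r-j-1}{r-j}&868&4400&26952
\end{array}
\]
\end{thmA}

In particular, finite type is necessary for there to be finitely many positive integral friezes.

\subsection{An infinite family in finite type}

\begin{thmA}\label{thm:B}
Let $\pi$ have period $9$ and siteswap $(\pi(a)-a)_{a=1}^9=333334242$. Then $Q_\pi$ has type $E_8$, but there are infinitely many positive integral $\pi$-friezes. Indeed, for every integer $t\ge1$, the following entries extend periodically to one.
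\[
\begin{array}{c|ccccccccc}
a&1&2&3&4&5&6&7&8&9\\\hline
\C_{a,a}&1&1&1&1&1&1&1&1&1\\
\C_{a,a-1}&1&1&1&1&t+1&1&1&1&1\\
\C_{a,a-2}&t&1&1&1&1&1&1&1&1\\
\C_{a,a-3}&&&&1&1&1&1&1&\\
\C_{a,a-4}&-1&&-1&&&&&&
\end{array}
\]
\end{thmA}

The family can be checked at once. Every free signed entry is $1$, $t$ or $t+1$. Starting from $(w_0,w_{-1},w_{-3})=(x,y,z)$, the recurrence \eqref{eq:rec} gives
\[(w_1,\dots,w_9)=(x-ty+z,\ z-ty,\ y-x,\ y,\ x+z,\ z,\ y-x,\ y,\ x).\]
So $(w_9,w_8,w_6)=(x,y,z)$, and $\C$ is a frieze. The type of $Q_\pi$ is computed in Section \ref{sec:type}.

\subsection{Three balls}

Suppose $h=3$. A time that is fixed by $\pi$ or has level $0$ carries no free entry, and contributes only a zero or repeated vector. Discard these times. The remaining levels form a cyclic word $2\,1^{s_1}\,2\,1^{s_2}\cdots2\,1^{s_m}$. We call the cyclic sequence $s=(s_1,\dots,s_m)$ the \textbf{profile} of $\pi$. One may picture an $m$-gon with $s_i$ extra points on its $i$th side. The profile in Theorem \ref{thm:B} is $(1,1,0,0,0,0,0)$.

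To \textbf{blow down} a zero is to make the replacement
\[(\dots,x,0,y,\dots)\mapsto(\dots,x+1,y+1,\dots).\]
The \textbf{reduction} of $s$ is obtained by blowing down the last, third last, fifth last, \dots\ zero in each maximal run of zeros. If $s$ consists only of zeros, we blow down $\lfloor m/2\rfloor$ alternate ones. The reduction contains no zeros.

\begin{thmA}\label{thm:C}
If $\pi$ has at most two balls, there are finitely many positive integral $\pi$-friezes. Suppose $\pi$ has three balls and profile $s$.
\begin{enumerate}
\item The quiver $Q_\pi$ has finite type iff the reduction of $s$ is, up to rotation, one of
\begin{gather*}
(x,y),\qquad (x,y,z)\text{ with }\tfrac1x+\tfrac1y+\tfrac1z>1,\qquad (x,y,z,1)\text{ with }\tfrac1{x+z}+\tfrac1{y+1}>\tfrac12,\\
(2,2,2,2),\qquad(1,1,1,1,1),\qquad(2,1,1,1,1).
\end{gather*}
\item There are finitely many positive integral $\pi$-friezes iff $Q_\pi$ has finite type and $s$ is not a rotation of $(1,1,0,0,0,0,0)$.
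\end{enumerate}
\end{thmA}

At the other extreme, Theorem \ref{thm:A} already answers the entrywise problem.

\begin{prop}\label{prop:dual}
If $\pi^\dagger$ has at most three balls, every positive $\pi$-frieze is totally positive.
\end{prop}

\begin{rem}
Theorem \ref{thm:C} and Proposition \ref{prop:dual} together cover every juggling function of period at most $7$. They also show that finiteness is not determined by the cluster type, since the uniform profile $(0,0,0,0,0,0,0,0)$ has type $E_8$ as well.
\end{rem}

\section{Proofs of the theorems}

\subsection{Frieze points (Theorem \ref{thm:A})}

Fix a reduced plabic graph for $\pi^\dagger$, and let $\Pi$ be the cone over the open positroid variety. The target labels of the faces form a seed, whose frozen variables are the $\Delta_{L_a}$. Let $\mathcal A$ be its cluster algebra over $\Z$, with frozen variables inverted. We use the following facts.
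\begin{enumerate}
\item[(a)] $\mathbb C\otimes\mathcal A=\mathbb C[\Pi]$ \cite{GL}. Moreover, $\mathcal A$ is locally acyclic \cite{MS16}, so it equals its upper cluster algebra \cite{Mul}.
\item[(b)] The face minors map the nonnegative part of $\Pi$ homeomorphically onto a positive orthant, and every maximal minor is a Laurent polynomial in them with integer coefficients. This follows from \cite[Theorem 7.1]{MS17}. That theorem writes the minors of the twist as sums of Laurent monomials, and undoing the twist divides only by necklace minors, which are monomials.
\item[(c)] The seed extends to a seed of the Grassmannian cluster algebra, with the same exchange relations at its mutable vertices \cite{OPS,Sco}.
\end{enumerate}

\begin{lemma}\label{lem:Z}
The ring $\mathcal A$ is generated by the maximal minors and the inverses of the $\Delta_{L_a}$.
\end{lemma}

\begin{proof}
By (a), a minor is Laurent in every seed. By (b), its coefficients are integers in one seed. Exchange binomials are primitive, so by Gauss's lemma they are integers in every seed. The minor therefore lies in $\mathcal A$, by (a).

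Conversely, by (c) a cluster variable is the restriction of some $x\in\mathbb Q\otimes R$, where $R$ is the Pl\"ucker ring of the Grassmannian over $\Z$. By the Laurent phenomenon, $Mx\in R$ for a monomial $M$ in Pl\"ucker coordinates. For each prime $\ell$, the ring $R/\ell R$ is a domain in which $M\neq0$. So no prime occurs in the denominator of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (b), totally positive friezes correspond to assignments of positive reals to the mutable face minors, with the frozen ones set to $1$. All cluster variables are then positive. By \eqref{eq:int} and Lemma \ref{lem:Z}, the frieze is integral iff all cluster variables are integers. This is the required bijection.

Setting a cluster to $1$ gives a frieze point at which every other cluster variable exceeds $1$ \cite[\S2]{GM}. Hence clusters inject into friezes, and infinite type gives infinitely many. In finite type there are finitely many frieze points \cite{GM}, and their number is multiplicative over components. The table is from \cite{CC} for $A_r$, \cite{FP} for $D_r$, the appendix by Cuntz and Plamondon to \cite{BFGST} for $E_6$, and \cite{Zha} for $E_7$ and $E_8$.
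\end{proof}

\subsection{Words and moves}\label{sec:words}

Let $h=3$, and discard times as in the definition of the profile. A ball thrown at $b$ lands at $b+2$ if that time has level $1$. Otherwise it lands at the next time of level $2$ after $b+2$. So the bound $\pi(b)\le b+n$ says that $m\ge3$, or that $m=2$ and $s_1,s_2\ge1$. Every such sequence is the profile of a juggling function.

Put
\[M(z)=\begin{bmatrix}z&1\\-1&0\end{bmatrix},\qquad B_1(z)=M(z)\oplus1,\qquad B_2(z)=1\oplus M(z).\]
List the current basis with the most recent vector first. A step of \eqref{eq:rec} multiplies it on the right by $B_1(a)$ at level $1$, and by $B_2(b)B_1(c)$ at level $2$. So the friezes of profile $s$ are the \textbf{solutions} of
\begin{equation}\label{eq:word}
\prod_{i=1}^m B_2(b_i)\,B_1(c_i)\,B_1(a_{i,1})\cdots B_1(a_{i,s_i})=I,
\end{equation}
and the unknowns are the free signed entries. This is the familiar description of positroids by braid words; see \cite{CGGS,CLSW}. We call $b_i$ a \textbf{corner}, $(a_{i,1},\dots,a_{i,s_i})$ the $i$th \textbf{arm}, and the arguments of $B_1$ the \textbf{side entries}. Let $N(s)$ be the number of totally positive integral solutions.

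We use three operations on solutions.

\emph{Blowing down.} We have
\begin{equation}\label{eq:braid}
B_2(b)B_1(c)B_2(b')=B_1(b')B_2(bb'-c)B_1(b).
\end{equation}
This is a bijection from the solutions for a profile to those for its blow-down, over $\mathbb R$ and over $\Z$. It inserts one vector into the sequence $(w_a)$. Its inverse deletes a vector, and so preserves total positivity. For any profile, the totally positive solutions form an open and closed subset of the real solutions, and by (b) this subset is nonempty and connected. So the two totally positive sets correspond, and \emph{blowing down preserves $N$}.

\emph{Insertion.} We have $B_1(x)B_1(y)=B_1(x+1)B_1(1)B_1(y+1)$. When $s_i\ge1$, this embeds the solutions for $s$ in those with $s_i$ increased by one. The new vector is the sum of its two neighbours, so total positivity is preserved. Positivity of the side entries is also preserved, and the corners do not change.

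\emph{Reflection.} We have $B_j(z)^\top=DB_j(z)D$ for $D=\operatorname{diag}(1,-1,1)$. So a solution read backwards is a solution for the reversed profile, with the same side entries.

\subsection{The sides of a solution}

Side $i$ consists of vectors $u_0,\dots,u_{s_i+1}$ with $u_{j+1}=a_{i,j}u_j-u_{j-1}$. We write $P_i=u_0$, $W_i=u_1$ and $U_i=u_{s_i}$, so that $u_{s_i+1}=P_{i+1}$. Indices are taken modulo $m$. Then $\det(U_{i-1},P_i,W_i)=1$ and
\begin{equation}\label{eq:W}
W_i=c_iP_i-b_iU_{i-1}+U_{i-2}.
\end{equation}

\begin{lemma}\label{lem:bases}
At a totally positive solution, any three vectors in cyclic order that do not lie on one side have positive determinant.
\end{lemma}

\begin{proof}
A positroid is cut out by rank conditions on cyclic intervals \cite{KLS}. Consecutive vectors are independent, and an interval not contained in a side contains a basis $U_{i-1},P_i,W_i$. So no rank condition applies to the triple.
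\end{proof}

Now assume that every $s_i\ge1$. Let $K$ denote the continuant, so that $K(x)=x$, $K(x,y)=xy-1$ and $K(x,y,z)=xyz-x-z$. We will often use that, for positive integers,
\begin{equation}\label{eq:gap}
K(x,y)\ge0,\qquad K(x,y,z)\ge-1,\qquad K(x,y,z)=-1\ \Rightarrow\ y=1.
\end{equation}
Write
\[M(a_{i,1})\cdots M(a_{i,s_i})=\begin{bmatrix}p_i&q_i\\-r_i&-t_i\end{bmatrix}.\]
Thus $p_i$ is the continuant of the arm, $q_i$ omits its last term, $r_i$ omits its first term, and $q_ir_i-p_it_i=1$. If $s_i=1$, then $q_i=r_i=1$ and $t_i=0$. We have
\begin{equation}\label{eq:side}
U_i=q_iW_i-t_iP_i,\qquad p_iU_i=P_i+q_iP_{i+1},\qquad p_iW_i=r_iP_i+P_{i+1}.
\end{equation}
The form $\ell_i=\det(P_i,W_i,\cdot)=\det(U_i,P_{i+1},\cdot)$ vanishes on side $i$ and equals $1$ on $U_{i-1}$ and $W_{i+1}$. It follows that
\begin{gather*}
\ell_{i-1}(P_{i+1})=\ell_{i+1}(P_i)=p_i,\qquad \ell_{i-1}(U_i)=q_i,\qquad \ell_{i+1}(W_i)=r_i,\\
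\ell_{i+2}(U_i)=b_{i+2},\qquad y_i:=\ell_{i-2}(W_i)=c_ip_{i-1}-b_iq_{i-1}.
\end{gather*}
Applying $\ell_{i+2}$ and $\ell_{i-2}$ to \eqref{eq:side} gives
\begin{equation}\label{eq:gen}
p_ib_{i+2}=\ell_{i+2}(P_i)+q_ip_{i+1},\qquad p_iy_i=r_ip_{i-1}+\ell_{i-2}(P_{i+1}).
\end{equation}

\begin{lemma}\label{lem:convex}
Let $m\in\{3,4\}$. If every $K(a_{i,1},\dots,a_{i,j})$ with $j\le s_i$ is positive, then the solution is totally positive.
\end{lemma}

\begin{proof}
By Sylvester's criterion, all continuants of consecutive terms of an arm are positive. So the vectors of side $i$ lie in order in the cone spanned by $P_i$ and $P_{i+1}$. Also $\det(P_{i-1},P_i,P_{i+1})=p_{i-1}p_i>0$, so the $P_i$ form a convex triangle or quadrilateral.
\end{proof}

Finally, suppose that $s_{j-1}=s_j=1$. Three uses of \eqref{eq:braid} give
\begin{multline}\label{eq:merge}
B_2(b_{j-1})B_1(c_{j-1})B_1(p_{j-1})B_2(b_j)B_1(c_j)B_1(p_j)B_2(b_{j+1})\\
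=B_1(c_j)\,B_2(*)\,B_1(b_{j-1})B_1(y_j)B_1(b_{j+1})\,B_2(*)\,B_1(p_{j-1}).
\end{multline}
This realizes the move $(\dots,z,1,1,x,\dots)\mapsto(\dots,z+1,2,x+1,\dots)$. It preserves $N$, since both profiles are blow-downs of $(\dots,z,0,0,0,x,\dots)$.

\subsection{Cluster types (Theorems \ref{thm:B} and \ref{thm:C}(1))}\label{sec:type}

For $m=3$ we have $\ell_{i+2}=\ell_{i-1}$. So the $p_i$ have a common value $p$, and
\begin{equation}\label{eq:tri}
b_i=q_{i+1},\qquad pc_i=r_i+q_{i-1}q_{i+1},\qquad q_ic_i-t_i=p':=\det(U_1,U_2,U_3).
\end{equation}
The last equation comes from \eqref{eq:W} and \eqref{eq:side}. It follows that $pp'=1+q_1q_2q_3$.

\begin{lemma}\label{lem:tree}
For $s_i\geq 1$, the number $N(s_1,s_2,s_3)$ counts the frieze points of the tree with a central vertex and three branches of $s_i-1$ vertices. It is finite iff $\sum1/s_i>1$.
\end{lemma}

\begin{proof}
Attach $p$ to the centre, and $x_{i,j}=K(a_{i,1},\dots,a_{i,j})$ for $1\le j<s_i$ to the branches. Orient the tree towards the centre. With $x_{i,0}=1$ and $x_{i,s_i}=p$, the exchange relations are
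\[x_{i,j}\,a_{i,j+1}=x_{i,j-1}+x_{i,j+1},\qquad pp'=1+q_1q_2q_3.\]
An acyclic cluster algebra is generated by a cluster and its neighbouring variables \cite{BFZ}. So, by Lemma \ref{lem:bases}, a totally positive integral solution gives a frieze point. This point determines the solution.

Conversely, a frieze point gives integral arms with a common continuant $p>0$. Define $b_i$ and $c_i$ by \eqref{eq:tri}. Then $c_i=r_ip'-t_iq_{i-1}q_{i+1}$ is an integer. Choose $P_1,P_2,P_3$ with determinant $p^2$, and define the sides using \eqref{eq:side}. Substitution verifies \eqref{eq:W} and $\det(U_{i-1},P_i,W_i)=1$. The resulting solution is totally positive by Lemma \ref{lem:convex}.

The tree is a Dynkin diagram iff $\sum1/s_i>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
By Theorem \ref{thm:A}, we must decide when $N(s)$ is finite, and we may assume that $s$ is reduced. By insertion, $N$ is weakly increasing in each $s_i$. The case $m=2$ is Lemma \ref{lem:two} below, and $m=3$ is Lemma \ref{lem:tree}.

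Let $m=4$. The profiles $(x,y,z,1)$ and $(x+1,y,z-1,1)$ are both blow-downs of $(x,y,z-1,0,0)$. Iterating this and then blowing down once more gives
\[N(x,y,z,1)=N(x+z,\,y+1,\,2).\]
This settles the profiles containing a $1$. A profile with all $s_i\ge2$ and some $s_i\ge3$ dominates a rotation of $(2,3,2,1)$, and $N(2,3,2,1)=N(4,4,2)=\infty$.

For the remaining profiles, \eqref{eq:merge} gives
\begin{gather*}
N(1,1,1,1,1)=N(4,3,2),\qquad N(2,2,2,2)=N(2,1,1,1,1)=N(5,3,2),\\
N(3,1,1,1,1)=N(2,1,2,1,1)=N(6,3,2)=\infty,\qquad N(2,2,1,1,1)=N(3,2,2,2)=\infty.
\end{gather*}
This settles $m=4$ and $m=5$. For $m\ge6$, the same move gives $N(1^m)=N(2,2,2,1^{m-4})$, which is infinite by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The family was verified after the statement. The profile reduces to $(2,2,2,2)$, so $N=N(5,3,2)=26952$, and $Q_\pi$ has finite type. The moves preserve the dimension of the totally positive set, so $Q_\pi$ has $8$ vertices. By the table in Theorem \ref{thm:A}, $E_8$ is the only diagram of rank $8$ with this many frieze points.
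\end{proof}

\subsection{Products of $2\times2$ matrices}

We use the standard reductions (compare \cite{CC,CH,Ovs})
\begin{equation}\label{eq:red}
\begin{gathered}
M(x)M(0)M(y)=-M(x+y),\\
M(x)M(\epsilon)M(y)=\epsilon\, M(x-\epsilon)M(y-\epsilon)\quad(\epsilon=\pm1).
\end{gathered}
\end{equation}
The first part of the next lemma is well known.

\begin{lemma}\label{lem:sl2}
Let $z_1,\dots,z_L$ be integers. Write $G=M(z_1)\cdots M(z_L)=\left[\begin{smallmatrix}p&q\\-r&-t\end{smallmatrix}\right]$ and $\Sigma=\sum z_j$.
\begin{enumerate}
\item If $G=\pm I$, then $\Sigma\le3L$.
\item If $p=0$, then $\Sigma+qt\le3(L+1)$.
\item If $p>0$, then $\Sigma+(q+r)/p$ is bounded above in terms of $p$ and $L$.
\item If all $z_j\ge1$ and $p\ge2$, then some sequence of at most $L$ integers, all at least $2$, has the same $p$ and the same $q$ modulo $p$.
\item For fixed $L$, only finitely many sequences with all $z_j\ge0$ satisfy $\operatorname{tr}G=2$ and $q+r>0$.
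\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start from a basis of $\mathbb R^2$ and set $u_{j+1}=z_ju_j-u_{j-1}$. These vectors are periodic up to sign, and at a longest one we have $|z_j|\le1$. So for $L\ge3$, one of the reductions \eqref{eq:red} applies cyclically. None of them decreases $\Sigma-3L$. The only solution with $1\le L\le2$ is $(0,0)$.

(2) Here $q=r=\pm1$ and $M(qt)G=\pm I$, so (1) applies.

(3) The matrix $G'=M(\lfloor r/p\rfloor)\,G\,M(\lfloor q/p\rfloor)$ has lower right entry $-p$, and its off-diagonal entries have absolute value less than $p$. So there are finitely many possible $G'$. The inverse of each is a product of matrices $M(z)$ with $z\in\Z$. Append such a product and apply (1).

(4) Remove interior zeros and ones by \eqref{eq:red}. At the ends, use $(\dots,x,1)\mapsto(\dots,x-1)$, $(\dots,x,0)\mapsto(\dots)$ and their mirror images. Removing zeros first keeps all terms nonnegative. Each step preserves $(p,\,q\bmod p)$ up to an overall sign. As $p\ge2$, the process ends at a nonempty sequence of terms that are at least $2$. Its continuant is positive, so the overall sign is $+$.

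(5) For a unipotent matrix $G\ne I$, the sign of $q+r$ is invariant under conjugation in $\mathrm{SL}_2(\mathbb R)$. Remove zeros and ones cyclically, zeros first, until all terms are at least $2$ or at most two terms remain. The new product is conjugate to $\pm G$. Each step is finite-to-one on nonnegative sequences, so it suffices to find finitely many possible outcomes.

When all terms are at least $2$, the trace is strictly increasing in each term. So the trace $\pm2$ allows only $(2,\dots,2)$, and the pairs $(1,4)$ and $(0,x)$ up to rotation. Finally $-M(0)M(x)=\left[\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right]$ has $q+r\le0$, which excludes $(0,x)$.
\end{proof}

\subsection{Finiteness for reduced profiles}

In this subsection all solutions are integral. A solution is \textbf{side-positive} if its side entries are at least $1$.

\begin{lemma}\label{lem:two}
If $m=2$, then only finitely many solutions have nonnegative side entries.
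\end{lemma}

\begin{proof}
Here $p_i=\ell_{i+1}(P_{i+1})=0$ and $b_i=\ell_i(U_i)=0$. So \eqref{eq:W} reads $W_i=c_iP_i+U_i$, which gives $q_i=1$ and $t_i=c_i$. Now apply Lemma \ref{lem:sl2}(2).
\end{proof}

\begin{lemma}\label{lem:three}
Let $m=3$ and $\sum1/s_i>1$. Only finitely many solutions have positive arms and satisfy $c_i\ge1$ on the two longest sides.
\end{lemma}

\begin{proof}
The equations we use from \eqref{eq:tri} are symmetric in the three sides, so we number the sides with $s_1\le s_2\le s_3$. Either $s_1=1$, or $s_1=2$ and $s_2\le3$. Thus $p\ge0$. Let $\Sigma_i$ be the sum of the $i$th arm. The corners are determined by the arms.

Suppose $p=0$. Then the first arm is $(1,1)$, and $0=r_1+q_2q_3$ gives $q_2=-q_3=\pm1$. The equation $q_2c_2-t_2=q_3c_3-t_3$ becomes $c_2+c_3=q_2t_2+q_3t_3$. So Lemma \ref{lem:sl2}(2) bounds $\Sigma_2+\Sigma_3+c_2+c_3$. These entries determine $p'$, and hence $c_1$.

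Suppose $p>0$. We first bound $p$. If $p\ge2$, replace each arm as in Lemma \ref{lem:sl2}(4). The new arms are no longer than the old ones, their continuants are positive, and $p$ still divides $1+q_1q_2q_3$. So they define a frieze point of one of finitely many Dynkin trees. By Lemma \ref{lem:tree}, $p$ is bounded.

Now fix $p$. It remains to bound the arms, since they determine the $c_i$. If $s_1=1$, then $c_2+c_3=(q_2+r_2+q_3+r_3)/p$, and Lemma \ref{lem:sl2}(3) bounds $\Sigma_2+\Sigma_3$. If $s_1=2$, then $q_1,r_1,q_2,r_2\ge0$ by \eqref{eq:gap}, so the same lemma bounds $\Sigma_1$ and $\Sigma_2$. The inequalities $r_2+q_1q_3>0$ and $r_3+q_1q_2>0$ then bound $q_3$ and $r_3$ from below. So the lemma bounds $\Sigma_3$ too.
\end{proof}

\begin{lemma}\label{lem:D}
For the profile $(x,1,z,1)$, only finitely many side-positive solutions have $b_2>0$ or $b_3>0$.
\end{lemma}

\begin{proof}
Put $u=(p_2,b_3)^\top$ and $v=(c_2,-b_2)^\top$. Direct multiplication gives
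\[X:=B_2(b_2)B_1(c_2)B_1(p_2)B_2(b_3)=\begin{bmatrix}-I+vu^\top&v\\u^\top&1\end{bmatrix},\]
and the upper left $2\times2$ block of $X^{-1}$ is $-I$. Let $X'$ be the corresponding matrix for side $4$. Let $G_1$ and $G_3$ be the products of the matrices $M(\cdot)$ over the side entries of sides $1$ and $3$.

Equation \eqref{eq:word} says that $(G_1\oplus1)X(G_3\oplus1)=X'^{-1}$. Comparing upper left blocks gives $(G_3G_1)^{-1}=I-vu^\top$. Taking determinants gives $u^\top v=0$, that is, $b_2b_3=c_2p_2>0$. Hence $b_2$ and $b_3$ are both positive, and $G_3G_1=I+vu^\top$.

This matrix has trace $2$, and its value of $q+r$ is $c_2b_3+b_2p_2>0$. By Lemma \ref{lem:sl2}(5), there are finitely many choices for sides $1$ and $3$. Each determines the nonzero matrix $vu^\top$, which leaves finitely many $u$ and $v$. These in turn determine $X'$.
\end{proof}

For $m=4$ we have $\ell_{i+2}=\ell_{i-2}$, and \eqref{eq:gen} becomes
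\begin{align}
p_ib_{i+2}&=p_{i-1}+q_ip_{i+1},\tag{I$_i$}\\
p_{i-1}(c_ip_i-r_i)&=p_{i+1}+q_{i-1}p_ib_i.\tag{II$_i$}
\end{align}
Note that $c_ip_i-r_i=K(c_i,a_{i,1},\dots,a_{i,s_i})$.

\begin{lemma}\label{lem:E}
The profiles $(4,2,1,1)$ and $(3,2,2,1)$ have finitely many side-positive solutions.
\end{lemma}

\begin{proof}
For $(4,2,1,1)$, equation (I$_3$) gives $p_3b_1=p_2+p_4>0$, so $b_1>0$. Apply \eqref{eq:merge} with $j=4$. We get a solution with three sides, whose side entries are
\[(c_2;\,a_{2,1},a_{2,2},c_4),\qquad(b_3;\,y_4,b_1),\qquad(p_3;\,c_1,a_{1,1},\dots,a_{1,4}).\]
The common continuant of the arms is $y_4b_1-1=K(a_{2,1},a_{2,2},c_4)\ge-1$, so $y_4\ge0$. If $y_4=0$, then \eqref{eq:tri} gives $-c_2=K(a_{2,2},c_4)\ge0$, which is false. So $y_4>0$, and Lemma \ref{lem:three} applies.

For $(3,2,2,1)$, we show that every side-positive solution is totally positive. By \eqref{eq:gap}, we have $p_1\ge-1$ and $q_1,p_2,p_3\ge0$. Equation (I$_3$) gives $p_3>0$, and then (I$_4$) gives $p_4b_2=p_3+p_1\ge0$. So the right side of (II$_2$) is at least $p_3$, and $p_1\ne0$.

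If $p_1>0$, then $q_1>0$, and (I$_2$) gives $p_2>0$. Lemma \ref{lem:convex} then applies.

Suppose $p_1=-1$. Then (II$_2$) and \eqref{eq:gap} force $p_3=1$ and $q_2=1$, and so $b_2=0$. Equation (II$_4$) gives $c_4=q_3b_4$, so $b_4>0$. Equation (I$_2$) gives $p_2b_4=0$, so $p_2=0$ and the second arm is $(1,1)$. By \eqref{eq:W} and \eqref{eq:side},
\[P_3=-P_2,\qquad U_2=(c_2-1)P_2+U_4,\qquad U_3=P_3+q_3P_4.\]
Therefore $U_4=W_4=c_4P_4-b_4U_3+U_2=(b_4+c_2-1)P_2+U_4$. This is impossible, since $b_4,c_2\ge1$.
\end{proof}

\begin{lemma}\label{lem:2222}
Suppose a side-positive solution for $(2,2,2,2)$ is not totally positive. Then all its side entries are $1$, and its corners are $(t,0,-t,0)$ up to rotation, for some $t\in\Z$.
\end{lemma}

\begin{proof}
Here $p_i\ge0$ and $q_i>0$. By Lemma \ref{lem:convex}, some $p_i=0$, and then (I) forces every $p_i=0$. So all arms are $(1,1)$, we have $P_{i+1}=-P_i$, and \eqref{eq:W} becomes
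\[U_i-U_{i-2}=(c_i-1)P_i-b_iU_{i-1}.\]
Add the equations for $i$ and $i+2$, and eliminate $U_{i+1}$ using the equation for $i+1$. Comparing coefficients in the basis $U_{i-1},P_i,U_i$ gives
\[b_{i+1}b_{i+2}=0,\qquad b_i+b_{i+2}=0,\qquad c_i+c_{i+2}-2=-b_{i+2}(c_{i+1}-1).\]
After a rotation, $b_2=b_4=0$. Then $c_2=c_4=1$, and hence $c_1=c_3=1$.
\end{proof}

\begin{lemma}\label{lem:five}
Let $(s_0,\dots,s_4)=(2,1,1,1,1)$. Only finitely many side-positive solutions have $b_1,b_2,b_3,b_4\ge1$.
\end{lemma}

\begin{proof}
If $y_2>0$, then \eqref{eq:merge} with $j=2$ gives a side-positive solution for $(3,2,2,1)$, and there are finitely many of those. If $y_3>0$, then \eqref{eq:merge} with $j=3$ gives a side-positive solution for $(2,2,2,2)$. Its side entries are not all $1$, since otherwise $b_3=c_3p_2-y_3=0$. So it is one of the finitely many totally positive solutions.

It remains to rule out $y_2,y_3\le0$. Put $g_j=\ell_{j+2}(P_j)$. Since $\det(\ell_{j-1},\ell_j,\ell_i)=\ell_i(P_j)$, equation \eqref{eq:gen} and the three-term Pl\"ucker relations among the $\ell_i$ give
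\begin{align}
p_jb_{j+2}&=g_j+q_jp_{j+1},\tag{$\alpha_j$}\\
p_jy_j&=r_jp_{j-1}+g_{j+1},\tag{$\beta_j$}\\
g_jg_{j+1}&=p_{j-1}p_{j+1}+p_jg_{j+3}.\tag{$\gamma_j$}
\end{align}
Assume $y_2,y_3\le0$, that is, $b_2\ge c_2p_1$ and $b_3\ge c_3p_2$. We deduce the following in turn.
\begin{enumerate}
\item By $(\beta_2)$ and $(\beta_3)$, we have $g_3=p_2y_2-p_1\le-p_1$ and $g_4<0$.
\item By $(\alpha_4)$, we have $p_0-p_4\ge|g_4|>0$. By $(\alpha_1)$, we have $g_1=p_1b_3-p_2\ge0$.
\item By $(\gamma_0)$, we have $g_0g_1\le p_1(p_4-p_0)<0$. So $g_0<0$.
\item By $(\alpha_0)$ and \eqref{eq:gap}, we have $g_0\ge p_1(p_0c_2-q_0)=p_1K(a_{0,1},a_{0,2},c_2)\ge-p_1$.
\item By $(\alpha_2)$, we have $g_2=p_2b_4-p_3$. So $(\gamma_4)$ gives $g_4g_0=p_3(p_0-p_4)+p_2p_4b_4>p_3|g_4|$, and $g_0<-p_3$.
\item By $(\beta_4)$, we have $y_4<0$. So $b_4>c_4p_3$, which gives $b_4\ge2$ and $g_2>0$.
\end{enumerate}
Substituting the expressions for $g_2$ and $g_3$ into $(\gamma_2)$ gives $g_0=y_2g_2-p_1b_4\le-2p_1$. This contradicts step (4).
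\end{proof}

\subsection{Positive friezes (Theorem \ref{thm:C} and Proposition \ref{prop:dual})}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
With at most one ball there are no free entries. With two balls, the free signed entries satisfy $\prod M(z_j)=-I$, and Lemma \ref{lem:sl2}(1) applies.

Let $h=3$. By Theorems \ref{thm:A} and \ref{thm:B}, there are infinitely many positive integral friezes in infinite type and for the profile $(1,1,0,0,0,0,0)$. Assume we are in neither case.

Take a positive integral frieze, and pass to the reduction $s'$ of its profile using \eqref{eq:braid}. Call a corner of $s'$ \textbf{cut} if it was created by a blow-down. The blow-downs involve disjoint parts of the word. So every side entry and every uncut corner is a free signed entry of the original frieze. At a cut corner, the original signed entry is $a_{i-1,s'_{i-1}}c_i-b_i$.

If $s'$ has two sides, Lemma \ref{lem:two} applies. Otherwise, Lemma \ref{lem:bases} shows that none of
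\[a_{i,j}=\det(U_{i-1},u_{j-1},u_{j+1}),\qquad c_i=\det(U_{i-2},U_{i-1},W_i),\qquad b_i=\det(U_{i-2},P_i,W_i)\]
vanishes identically. So the solution is side-positive, and its uncut corners are positive. We go through the list in part (1).

\emph{Three sides.} Apply Lemma \ref{lem:three}.

\emph{Four sides, with some $s'_i=1$.} Suppose first that $s'$ is a rotation of $(x,1,z,1)$. A side with $s'_i=1$ has at most one cut corner, so Lemma \ref{lem:D} applies. Every other listed profile of this kind is, up to rotation and reflection, dominated by $(4,2,1,1)$ or $(3,2,2,1)$. Use reflection, insertion and Lemma \ref{lem:E}.

\emph{Five sides.} Here $s$ is not all zeros. By our choice of reduction, each cut corner immediately precedes a side with $s'_i\ge2$. So $(2,1,1,1,1)$ is covered by Lemma \ref{lem:five}, and $(1,1,1,1,1)$ reduces to that case by insertion.

\emph{The profile $(2,2,2,2)$.} We need only consider the solutions in Lemma \ref{lem:2222}. At most one of their corners is positive, so at least three corners are cut. If exactly three are cut, then $s$ is the excluded profile. If all four are cut, then $1-t$ and $1+t$ are signed entries of the original frieze, and so $|t|\le1$.
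\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $\Fr(\A)$ be positive. Positive complements of unimodular matrices are unimodular \cite[\S4.3]{DM}. So the columns of $\A$ are the vectors $w_a$ of a $\pi^\dagger$-frieze. Delete zero columns and consecutive repetitions. If $k\le2$, every remaining maximal minor occurs in \eqref{eq:F}, and we are done.

Let $k=3$, and divide the columns into sides as before. If $a$ is the last index of $U_{i-1}$, then $L_a\smallsetminus\{a\}$ indexes $P_i$ and $W_i$. By \eqref{eq:F} and Lemma \ref{lem:bases}, the form $\det(P_i,W_i,\cdot)$ is positive on every column off side $i$.

If $m\ge3$, the sum of these forms is positive on all columns, which places the columns in an affine plane. There they trace a closed polygon. Each side is traversed monotonically and has all the other points strictly on its left, so the polygon is convex. If $m=2$, each side is traversed in order within a half-plane, and any three columns include two on a common side. In both cases all maximal minors are nonnegative.
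\end{proof}

\begin{thebibliography}{BFGST}

\bibitem[BFGST]{BFGST} K.~Baur, E.~Faber, S.~Gratz, K.~Serhiyenko, G.~Todorov, \emph{Friezes satisfying higher $\mathrm{SL}_k$-determinants}, with an appendix by M.~Cuntz and P.-G.~Plamondon, Algebra Number Theory 15 (2021).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).

\bibitem[CGGS]{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, J.~Simental, \emph{Positroid links and braid varieties}, arXiv:2105.13948.

\bibitem[CLSW]{CLSW} R.~Casals, I.~Le, M.~Sherman-Bennett, D.~Weng, \emph{Demazure weaves for reduced plabic graphs}, arXiv:2308.06184.

\bibitem[CO]{CO} C.~H.~Conley, V.~Ovsienko, \emph{Quiddities of polygon dissections and the Conway--Coxeter frieze equation}, arXiv:2107.01234.

\bibitem[CC]{CC} J.~H.~Conway, H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973).

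\bibitem[CH]{CH} M.~Cuntz, T.~Holm, \emph{Frieze patterns over integers and other subsets of the complex numbers}, arXiv:1711.03724.

\bibitem[DM]{DM} R.~Docampo, G.~Muller, \emph{Juggler's friezes}, arXiv:2208.09025.

\bibitem[FP]{FP} B.~Fontaine, P.-G.~Plamondon, \emph{Counting friezes in type $D_n$}, J. Algebraic Combin. 44 (2016).

\bibitem[GL]{GL} P.~Galashin, T.~Lam, \emph{Positroid varieties and cluster algebras}, arXiv:1906.03501.

\bibitem[GM]{GM} E.~Gunawan, G.~Muller, \emph{Superunitary regions of cluster algebras}, arXiv:2208.14521.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, D.~E.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013).

\bibitem[Mul]{Mul} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).

\bibitem[MS16]{MS16} G.~Muller, D.~E.~Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. 144 (2016).

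\bibitem[MS17]{MS17} G.~Muller, D.~E.~Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem[OPS]{OPS} S.~Oh, A.~Postnikov, D.~E.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem[Ovs]{Ovs} V.~Ovsienko, \emph{Partitions of unity in $\mathrm{SL}(2,\Z)$, negative continued fractions, and dissections of polygons}, arXiv:1710.02996.

\bibitem[PS]{PS} Z.~Peterson, K.~Serhiyenko, \emph{$SL_k$-tilings and paths in $\Z^k$}, arXiv:2504.01693.

\bibitem[Pos]{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Sco]{Sco} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).

\bibitem[Zha]{Zha} R.~Zhang, \emph{Positive integral points on acyclic cluster varieties}, arXiv:2503.08800.

\end{thebibliography}

\end{document}
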